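\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Q}{{\mathcal{Q}}}
\newcommand{\cS}{{\mathcal{S}}}

\begin{document}

\title[Generic rigidity on analytic surfaces]{A characterisation of generically rigid frameworks on arbitrary analytic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05B35, 53A05.\\
Key words and phrases: bar-joint framework, infinitesimal rigidity, framework on a surface, ellipsoid}

\begin{abstract}
Nixon, Owen and Power characterised the generically rigid bar-joint frameworks on irreducible algebraic surfaces in $\bR^3$ that have a continuous group of symmetries. The problem has remained open for surfaces with no such symmetry, including the general ellipsoid. We show that on every connected real analytic surface of this kind the generically isostatic graphs are precisely the simple $(2,0)$-tight graphs with no $K_5$ subgraph. This gives a single Laman-type theorem for all connected analytic surfaces. The proof needs neither $X$-replacement nor a recursive construction of the graphs. It reduces the problem to $4$-regular graphs, which are treated by means of placements with coincident joints.
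\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework is a graph whose vertices are points of a Euclidean space and whose edges are bars of fixed length. By the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}, a generic framework in the plane is isostatic, that is, minimally infinitesimally rigid, exactly when its graph is $(2,3)$-tight. Here a graph $(V,E)$ is \emph{$(2,k)$-sparse} if each subgraph $(V',E')$ with $E'\neq\emptyset$ has $|E'|\leq 2|V'|-k$, and \emph{$(2,k)$-tight} if in addition $|E|=2|V|-k$.

Nixon, Owen and Power \cite{NOP1,NOP2} replaced the plane by a surface $\M$ in $\bR^3$, with the joints sliding on $\M$ and the bars remaining straight. The relevant invariant is the \emph{type} of $\M$, the number of independent infinitesimal isometries of $\bR^3$ that are everywhere tangent to $\M$. They treated spheres (type $3$) and circular cylinders (type $2$) in \cite{NOP1}, and the main theorem of \cite{NOP2} treats irreducible algebraic surfaces of type $1$. For each of these types $k$ the isostatic graphs, small complete graphs aside, are the simple $(2,k)$-tight graphs.

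Most surfaces, however, have type $0$. Examples are the ellipsoids with three distinct axes and the hyperbolic paraboloids. Counting alone cannot suffice here, since $K_5$ is $(2,0)$-tight but has a nonzero infinitesimal flex on every surface. Moreover a $(2,0)$-tight graph may be $4$-regular, in which case no inverse Henneberg move applies. The type $0$ problem is raised in \cite[Section 8]{NOP2} and is recorded as open, even for the ellipsoid, in \cite{JMN,JN,NS}. Our main result solves it, and so removes the restriction on the type.

\begin{thm}\label{t:main}
Let $\M$ be a connected real analytic surface in $\bR^3$, let $k\in\{0,1,2,3\}$ be its type, and let $G$ be a simple graph with at least three vertices. Then $G$ is isostatic on $\M$ if and only if $G$ is $(2,k)$-tight and $K_5$-free.
\end{thm}

The theorem also applies to irreducible algebraic surfaces, as we explain in Section \ref{s:frameworks}. Its substance is the case $k=0$. For $k\geq 1$ the exclusion of $K_5$ is automatic, the algebraic case is due to Nixon, Owen and Power, and the analytic case will follow quickly from their graph constructions. For $k=0$ we prove a stronger statement, in which a loop at a vertex represents a further generic linear constraint on its velocity.

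\begin{thm}\label{t:loops}
Let $\M$ be a connected real analytic surface in $\bR^3$ of type $0$. A looped simple graph is independent on $\M$ if and only if it is $(2,0)$-sparse and $K_5$-free.
\end{thm}

The closest earlier result is that of Cruickshank, Guler, Jackson and Nixon \cite{CGJN}, later generalised by Jackson, Nixon and Tanigawa \cite{JNT}. They obtained the same combinatorial condition for frameworks in which each joint is confined to its own generic plane. Their theorem therefore determines the graphs that are rigid on \emph{some} surface of type $0$. Its proof varies the planes independently of the joints, which is impossible when the surface is prescribed. Theorem \ref{t:loops} shows that \emph{every} surface of type $0$ behaves in the same way as generic planes.

We take from \cite{CGJN} the scheme of exchanging a vertex of low degree for a loop, until only $4$-regular graphs remain. To carry this out on a fixed surface we use a determinant from \cite[Section 6]{NOP2}, and we show that on a surface of type $0$ it detects every nonzero motion of three joints. A $4$-regular graph with a triangle is then reduced by local surgery, using Whiteley's vertex splitting \cite{Wsplit} and the vertex-to-$K_4$ move of \cite{NOP2}. The main new argument concerns triangle-free graphs. We show that a dependence forces two of the determinants to be proportional, and we transport this relation through the graph until three joints are left with too few motions. Three small graphs escape these reductions and are treated directly.

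Frameworks with two coincident joints were studied in the plane by Fekete, Jord\'an and Kaszanitzky \cite{FJK}, where deletion and contraction of the pair also play a central role. Frameworks whose bars are geodesics lead to a different theory, for which see \cite{Wunion,DLMNSV}.

Section \ref{s:frameworks} contains the definitions and Section \ref{s:graphs} the graph theory. Vertices of low degree and surgery moves are considered in Sections \ref{s:henneberg} and \ref{s:surgery}. The three small graphs appear in Section \ref{s:base} and the triangle-free graphs in Section \ref{s:trianglefree}. The two theorems are proved in Section \ref{s:main}, and we end with a rank formula and some open problems.

\section{Frameworks on surfaces}\label{s:frameworks}

By a \emph{surface} we mean a connected, embedded, real analytic $2$-dimensional submanifold $\M$ of $\bR^3$. We write $N(q)$ for a unit normal at $q\in\M$ and $[r,s,t]$ for the determinant of three vectors.

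Let $\E$ be the $6$-dimensional space of infinitesimal isometries $\beta(z)=\omega\times z+\tau$ of $\bR^3$, and put
\[
g_\beta(q)=N(q)\cdot\beta(q),\qquad q\in\M.
\]
The \emph{type} of $\M$ is the dimension of $\{\beta\in\E: g_\beta\equiv0\}$. Thus $\M$ has type $0$ exactly when the map $\beta\mapsto g_\beta$ is injective.

A \emph{looped simple graph} $G=(V,E)$ is a finite simple graph together with finitely many loops, several being allowed at one vertex. Loops belong to $E$ and are included in all sparsity counts. A \emph{placement} $p$ of $G$ assigns a point $p_v\in\M$ to each vertex $v$ and a vector $c_\ell\in\bR^3$ to each loop $\ell$. The points need not be distinct.

\begin{defn}
An (infinitesimal) \emph{flex} of the framework $(G,p)$ is a family $u=(u_v)_{v\in V}$ of vectors in $\bR^3$ such that
\begin{align*}
N(p_v)\cdot u_v&=0 &&\text{for each vertex } v,\\
e_{ab}(u):=(p_a-p_b)\cdot(u_a-u_b)&=0 &&\text{for each edge } ab,\\
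c_\ell\cdot u_v&=0 &&\text{for each loop $\ell$ at a vertex } v.
\end{align*}
We write $\F(G,p)$ for the space of flexes, and $\delta(G)$ for the minimum of $\dim\F(G,p)$ over all placements. A placement attaining this minimum is \emph{regular}.
\end{defn}

The matrix of this system is the \emph{rigidity matrix}, and the equations $e_{ab}(u)=0$ are the \emph{bar equations}. The zero set of a nonzero analytic function on a connected manifold has measure zero. Applying this to minors, we see that almost all placements are regular. For the same reason, neither $\delta(G)$ nor the type changes when $\M$ is replaced by a nonempty connected open subset. We may therefore assume that $N$ is defined and analytic on all of $\M$. We use Fubini's theorem without comment when choosing points in stages.

Clearly $\delta(G)\geq2|V|-|E|$. We call $G$ \emph{independent} if equality holds, which means that the rigidity matrix of a regular placement has independent rows. Subgraphs of independent graphs are independent.

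A simple graph with at least three vertices is \emph{rigid} if, for almost all $p$, each flex is the restriction of some $\beta\in\E$ with $g_\beta\equiv0$. An element of $\E$ is determined by its values at three non-collinear points. So on a surface of type $k$ every simple graph with at least three vertices has $\delta(G)\geq k$, with equality exactly when it is rigid. A graph is \emph{isostatic} if it is rigid and independent. (In \cite{NOP1,NOP2} certain small complete graphs are also counted as isostatic.)

These definitions include the algebraic setting. Let $m$ be an irreducible real polynomial and let $\M$ be a component of the set of its nonsingular real zeros, assumed nonempty. A polynomial that vanishes on $\M$ is divisible by $m$. Taking $\nabla m$ as the normal and arguing one joint at a time, we see that a minor of the rigidity matrix which vanishes for all placements on $\M$ vanishes for all placements on $\{m=0\}$. Hence generic frameworks on $\{m=0\}$, in the sense of \cite{NOP2}, have flex spaces of dimension $\delta(G)$.

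A surface all of whose points are umbilic is part of a plane or a sphere. \emph{Until Section \ref{s:main} we assume that $\M$ is not of this kind.} In particular each plane meets $\M$ in a set of measure zero, and almost no point of $\M$ is umbilic.

We say that points $p_1,\dots,p_n$ of $\M$ are in \emph{general position} if none is umbilic, any four or fewer are affinely independent, and, for distinct $i,j,l$,
\begin{itemize}
\item $p_j-p_i$ is neither tangent nor normal to $\M$ at $p_i$, and
\item $[N(p_i),\,p_j-p_i,\,p_l-p_i]\neq0$.
\end{itemize}
Almost all $n$-tuples are in general position. Indeed, if the points involved in one of the linear conditions are chosen in turn, starting with $p_i$, then each new point has only to avoid finitely many planes.

Velocities at three or four affinely independent points that satisfy the bar equations of the complete graph are the restriction of a unique element of $\E$. The same is therefore true of $K_5\backslash e$, the graph $K_5$ with one edge deleted, whenever its two copies of $K_4$ are placed on affinely independent points.

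The next two elementary lemmas are used throughout.

\begin{lem}\label{l:eval}
Let $\Q$ be an $m$-dimensional space of analytic functions on $\M$. For almost all $(q_1,\dots,q_j)\in\M^j$, the members of $\Q$ that vanish at $q_1,\dots,q_j$ form a space of dimension $\max\{m-j,0\}$. In particular, if $\M$ has type $0$, then for almost all choices of six points no nonzero $\beta\in\E$ is tangent to $\M$ at all six.
\end{lem}

\begin{proof}
If $\Q\neq0$, then evaluation at $q$ is a nonzero functional on $\Q$ for almost all $q$. Now use induction on $j$.
\end{proof}

If the ends of an edge are placed at the same point, its bar equation is void. It can be replaced by a limiting equation, as in \cite{Wsplit,NOP2}.

\begin{lem}\label{l:limit}
Let $p$ be a placement of $G$ and let $D$ be a set of pairwise disjoint edges $ab$ with $p_a=p_b$. For each $ab\in D$ let $t_{ab}$ be a tangent vector at $p_a$. Then the flexes of $(G,p)$ that satisfy
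\[
t_{ab}\cdot(u_a-u_b)=0\qquad(ab\in D)
\]
form a space of dimension at least $\delta(G)$.
\end{lem}

\begin{proof}
For each $ab\in D$ move $a$ along a curve $p_a(\epsilon)$ in $\M$ with $p_a(0)=p_b$ and $p_a'(0)=t_{ab}$, and divide the row of $ab$ by $\epsilon$. For $\epsilon\neq0$ the resulting matrix has nullity at least $\delta(G)$. As $\epsilon\to0$ it converges to the matrix of the stated system, and nullity cannot decrease in the limit.
\end{proof}

\section{Sparse graphs and $4$-regular graphs}\label{s:graphs}

Let $\cS$ be the class of looped simple graphs that are $(2,0)$-sparse and $K_5$-free. In this section \emph{tight} means $(2,0)$-tight. For a vertex set $X$ let $i(X)$ be the number of edges and loops inside $X$, and let $d(X)$ be the number of edges with exactly one end in $X$. The function $2|X|-i(X)$ is submodular, so in a member of $\cS$ the sets with $i(X)=2|X|$ are closed under unions.

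For a simple graph $G$ we write $G/X$ for the simple graph obtained by identifying the vertices of $X$ and discarding loops and repeated edges. We abbreviate $G/\{a,b\}$ to $G/ab$.

Our first lemma is a special case of the reduction lemma of \cite{CGJN}.

\begin{lem}\label{l:addloop}
Let $G\in\cS$ and let $v$ be incident with exactly three members of $E$. Then $v$ has a neighbour $x$ such that adding a loop at $x$ to $G-v$ gives a member of $\cS$.
\end{lem}

\begin{proof}
Otherwise each neighbour of $v$ lies in a set $X\subseteq V\setminus\{v\}$ with $i(X)=2|X|$. The union $Y$ of these sets satisfies $i(Y\cup\{v\})=2|Y|+3$, contrary to sparsity.
\end{proof}

Now let $G$ be a connected simple $4$-regular graph other than $K_5$. Then $G$ is $K_5$-free, and counting degrees gives
\begin{equation}\label{e:cut}
i(X)=2|X|-\tfrac12d(X).
\end{equation}
Thus $G$ is a tight member of $\cS$, each $d(X)$ is even, and
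\begin{equation}\label{e:proper}
i(X)\leq2|X|-1\qquad\text{for }\emptyset\neq X\subsetneq V.
\end{equation}
We write $K_{2,2,2}$ for the octahedron graph and $K_4\square K_2$ for two copies of $K_4$ joined by a perfect matching.

\begin{lem}\label{l:structure}
Let $G$ be a connected simple $4$-regular graph other than $K_5$. Then at least one of the following holds.
\begin{enumerate}
\item Some edge $ab$ lies in a triangle and $G/ab$ is a tight member of $\cS$.
\item Some set $X$ induces $K_4$ and $G/X$ is a tight member of $\cS$.
\item $G$ contains $K_5\backslash e$.
\item $G$ is $K_{2,2,2}$ or $K_4\square K_2$.
\item $G$ is triangle-free.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (1), (2), (3) and (5) fail.

We first show that no edge lies in exactly one triangle. Suppose that $z$ is the only common neighbour of adjacent vertices $a$ and $b$. Then $G/ab$ has $2(|V|-1)$ edges. If $a,b\in X\subsetneq V$, the image of $X$ spans at most $i(X)-1\leq2(|X|-1)$ edges, so $G/ab$ is tight. As (1) fails, $G/ab$ contains $K_5$. Thus some set $Y\subseteq V\setminus\{a,b\}$ induces $K_4$ and has each of its vertices adjacent to $a$ or $b$. A vertex of $Y$ has only one neighbour outside $Y$, so $z\notin Y$. Hence $Y$ consists of the two remaining neighbours $y_1,y_2$ of $a$ and the two remaining neighbours $y_3,y_4$ of $b$.

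Now $ay_1$ also lies in exactly one triangle, namely $ay_1y_2$. The same argument applied to $ay_1$ shows that $\{b,z,y_3,y_4\}$ induces $K_4$. This gives $y_3$ two neighbours outside $Y$, a contradiction.

Next suppose that a set $X$ induces $K_4$. No vertex outside $X$ has three or more neighbours in $X$, since (3) fails. None has exactly two, since its edges to $X$ would each lie in exactly one triangle. So $G/X$ is connected and $4$-regular. As (2) fails, $G/X=K_5$, and hence $G=K_4\square K_2$.

Finally suppose that $G$ is $K_4$-free, and let $v$ be any vertex in a triangle. The graph induced on the four neighbours of $v$ has an edge, but no triangle and no vertex of degree one. It is therefore a chordless $4$-cycle $abcd$. In the same way the neighbours of $b$ induce a $4$-cycle, which must be $avcx$ for some $x\notin\{v,a,b,c,d\}$. The neighbours $v,b,x,d$ of $a$ also induce a $4$-cycle, so $x$ is adjacent to $d$. Thus $G=K_{2,2,2}$.
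\end{proof}

For triangle-free graphs we need the following facts.

\begin{lem}\label{l:trianglefree}
Let $G$ be a connected triangle-free simple $4$-regular graph other than $K_{4,4}$. Then $G$ has an edge $ab$ with the following properties, where $H=G-a-b$ and where $A$ and $B$ are the disjoint triples of neighbours in $H$ of $a$ and $b$ respectively.
\begin{enumerate}
\item $G/ab$ has a tight spanning subgraph in $\cS$.
\item Adding a loop to $H$ at each vertex of $B$ gives a tight member of $\cS$.
\item If $c\neq b$ and $J$ is a subgraph of $G-b-c$ containing three neighbours $x,y,z$ of $c$, then $xy$ and $xz$ are not edges of $J$, and $J+xy+xz\in\cS$.
\item Some vertex of $A$ has a neighbour in $H$ outside $A\cup B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a spanning tree. If an edge $e\notin T$ lies in an edge cut of size two, the other edge $f$ of the cut belongs to $T$. The sides of the cut are then the components of $T-f$, so $f$ determines $e$. There are $|V|+1$ edges outside $T$ and only $|V|-1$ in $T$. Hence some edge $ab$ lies in no cut of size two, and we show that this edge will do.

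(1) The graph $G/ab$ has $2(|V|-1)+1$ edges. By \eqref{e:proper} its proper vertex subsets satisfy the sparsity inequality. It is $K_5$-free, since it becomes triangle-free when the contracted vertex is removed. Deleting any edge gives the required subgraph.

(2) For $X\subseteq V(H)$ the cut determined by $X\cup\{b\}$ contains $ab$, and so has at least four edges. By \eqref{e:cut},
\[
i(X)+|X\cap B|=i(X\cup\{b\})\leq2|X|,
\]
with equality when $X=V(H)$.

(3) As $G$ is triangle-free, $xy$ and $xz$ are not edges. The graph $J+xy+xz$ is $K_5$-free, since removing $x$ leaves it triangle-free. By \eqref{e:proper}, sparsity need only be checked for sets $X\subseteq V(J)$ containing $x,y,z$. For such a set, \eqref{e:proper} applied to $X\cup\{c\}$ gives $i(X)+3\leq2|X|+1$, as required.

(4) No two vertices of $A$ are adjacent. So if (4) fails, each vertex of $A$ is adjacent to each vertex of $B$. Then $G$ is the complete bipartite graph with parts $A\cup\{b\}$ and $B\cup\{a\}$.
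\end{proof}

\section{Henneberg moves and loops}\label{s:henneberg}

Let $C$ be a triple of vertices, placed at $p_1,p_2,p_3$ and given tangent velocities $u_1,u_2,u_3$. For $q\in\M$ define the $4\times4$ determinant
\[
\Delta_C(q)u=\det\begin{bmatrix}
q-p_1&(q-p_1)\cdot u_1\\
q-p_2&(q-p_2)\cdot u_2\\
q-p_3&(q-p_3)\cdot u_3\\
N(q)&0
\end{bmatrix}.
\]
Thus $\Delta_C(q)$ is a linear functional of the velocities at $C$, depending analytically on $q$. The ordering of $C$ affects only its sign. Parts (1) and (2) of the next lemma are essentially the calculation of \cite[Section 6]{NOP2}. Part (3) is the additional observation needed for type $0$.

\begin{lem}\label{l:det}
Let $p_1,p_2,p_3$ be in general position.
\begin{enumerate}
\item Suppose that $q,p_1,p_2,p_3$ are in general position. There is a tangent vector $w$ at $q$ with $(q-p_i)\cdot(w-u_i)=0$ for $i=1,2,3$ if and only if $\Delta_C(q)u=0$, and $w$ is then unique.
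\item $\Delta_C(p_1)=0$, and the derivatives of $q\mapsto\Delta_C(q)$ at $p_1$ along tangent vectors are precisely the linear combinations of $e_{12}$ and $e_{13}$.
\item If $\M$ has type $0$ and $\Delta_C(q)u=0$ for all $q\in\M$, then $u_1=u_2=u_3=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The displayed matrix is the augmented matrix of the four equations for $w$, and its first three columns have rank $3$.

(2) The first row vanishes at $q=p_1$. So the derivative along a tangent vector $t$ is found by putting $q=p_1$ and replacing the first row by $(t,\,t\cdot u_1)$. Subtract from the last column the combination of the first three with coefficient vector $u_1$. The last column becomes $(0,-e_{12}(u),-e_{13}(u),0)^T$, and so the derivative is
\[
[t,\,p_1-p_2,\,N(p_1)]\,e_{13}-[t,\,p_1-p_3,\,N(p_1)]\,e_{12}.
\]
By general position, $(p_1-p_2)\times N(p_1)$ and $(p_1-p_3)\times N(p_1)$ form a basis of the tangent plane. Hence the two coefficients can be prescribed freely.

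(3) Applying (2) at $p_1$ and at $p_2$ gives $e_{12}(u)=e_{13}(u)=e_{23}(u)=0$. So there is $\beta\in\E$ with $u_i=\beta(p_i)$ for each $i$, and then $(q-p_i)\cdot u_i=(q-p_i)\cdot\beta(q)$. The column operation with coefficient vector $\beta(q)$ gives
\[
\Delta_C(q)u=-g_\beta(q)\,[q-p_1,\,q-p_2,\,q-p_3].
\]
The last factor vanishes only on a plane. Hence $g_\beta\equiv0$, and so $\beta=0$.
\end{proof}

A \emph{Henneberg $1$ move} adds a vertex of degree two. A \emph{Henneberg $2$ move} deletes an edge $xy$ and adds a vertex joined to $x$, $y$ and one further vertex.

\begin{lem}\label{l:low}
Let $v$ be a vertex of a looped simple graph $G$, incident with $d$ non-loop edges and $l$ loops, and let $H=G-v$.
\begin{enumerate}
\item If $d+l\leq2$, then $\delta(G)\leq\delta(H)+2-d-l$.
\item If $(d,l)=(3,0)$ and $x,y$ are non-adjacent neighbours of $v$, then $\delta(G)\leq\delta(H+xy)$.
\item Let $\M$ have type $0$ and let $(d,l)$ be $(3,0)$ or $(2,1)$. If adding a loop to $H$ at some neighbour $x$ of $v$ gives an independent graph, then $G$ is independent.
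\end{enumerate}
\end{lem}

\begin{proof}
(1) For almost all placements, the coefficient vectors of $u_v$ in the $d+l+1$ equations involving $v$ are linearly independent. The restriction map from flexes of $G$ to flexes of $H$ then has a kernel of dimension $2-d-l$.

For (2) and (3), fix a placement $p$ of $H$ in general position that is regular for $H$ and for the augmented graph in the statement (with a suitable vector for the new loop). Place $v$ at a point $q$ that maintains general position. Since $d\geq2$, restriction of flexes from $G$ to $H$ is injective. So $\delta(G)\leq\delta(H)$, and the inequality is strict if some flex of $(H,p)$ fails to extend.

(2) We may assume that $\delta(H+xy)=\delta(H)-1$, so some $u\in\F(H,p)$ has $e_{xy}(u)\neq0$. Let $C$ be the triple of neighbours of $v$. By Lemma \ref{l:det}(2), $\Delta_C(q)u\neq0$ for almost all $q$, and then $u$ does not extend.

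(3) The additional loop lowers the dimension of the flex space, so some $u\in\F(H,p)$ has $u_x\neq0$. If $(d,l)=(3,0)$, then $u$ fails to extend for almost all $q$, by Lemma \ref{l:det}(1) and (3). If $(d,l)=(2,1)$, choose $q$ with $(q-p_x)\cdot u_x\neq0$ and, as in \cite{CGJN}, give the loop at $v$ the vector $q-p_x$. The equations for this loop and for the edge $vx$ are then inconsistent. In both cases $\delta(G)\leq\delta(H)-1=2|V|-|E|$.
\end{proof}

\section{Vertex surgery moves}\label{s:surgery}

The first two lemmas of this section are versions of results in \cite[Section 5]{NOP2}, the first going back to Whiteley \cite{Wsplit}. We give short proofs in the form that we need.

\subsection{Splitting a vertex}

\begin{lem}\label{l:split}
Let $a,b$ be vertices of a simple graph $G$ which either have two common neighbours, or are adjacent and have a common neighbour. Then $\delta(G)\leq\delta(G/ab)$.
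\end{lem}

\begin{proof}
Take a regular placement of $G/ab$ in general position, and place both $a$ and $b$ at the position of the contracted vertex. For a flex $u$ of $G$, the tangent vector $u_a-u_b$ is orthogonal to $p_c-p_a$ for each common neighbour $c$. In the first case this gives $u_a=u_b$. In the second case the same holds once we impose $t\cdot(u_a-u_b)=0$, where $t$ is a tangent vector with $[N(p_a),\,t,\,p_c-p_a]\neq0$. By Lemma \ref{l:limit}, in either case a space of dimension at least $\delta(G)$ embeds in the flex space of $G/ab$.
\end{proof}

\subsection{The vertex-to-$K_4$ move}

Choose Euclidean coordinates with the origin at a non-umbilic point, so that $\M$ is locally the graph of
\[
f(s,t)=\tfrac12(\kappa_1s^2+\kappa_2t^2)+O(\|(s,t)\|^3),\qquad\kappa_1\neq\kappa_2.
\]
For $\beta\in\E$ put $h_\beta(s,t)=(-f_s,-f_t,1)\cdot\beta(s,t,f(s,t))$. This is $g_\beta$ multiplied by a nowhere zero function. If $\beta(z)=\omega\times z$, then
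\[
h_\beta(s,t)=\omega_1t-\omega_2s+\omega_3(\kappa_1-\kappa_2)st+O(\|(s,t)\|^3).
\]
Consequently
\begin{equation}\label{e:jet}
\beta(0)=0\ \text{ and }\ \partial_sh_\beta(0)=\partial_th_\beta(0)=\partial_s\partial_th_\beta(0)=0
\quad\Longrightarrow\quad\beta=0.
\end{equation}
In particular an everywhere tangent $\beta$ is determined by the tangent vector $\beta(0)$, so $\M$ has type at most $2$.

\begin{lem}\label{l:K4}
If $X$ induces $K_4$ in a simple graph $G$, then $\delta(G)\leq\delta(G/X)$.
\end{lem}

\begin{proof}
In the flex equations for $(G,p)$ substitute $u_x=\beta(p_x)$ for $x\in X$. This gives a linear system in the unknowns $\beta\in\E$ and $(u_v)_{v\notin X}$. When the points of $X$ are affinely independent, its solution space is isomorphic to $\F(G,p)$. Such placements are dense, so the system has nullity at least $\delta(G)$ for every $p$.

Take a regular placement of $G/X$ with the contracted vertex at a non-umbilic point, and use the coordinates above. Place $X$ at the points of $\M$ over $(0,0)$, $(\epsilon,0)$, $(0,\epsilon)$ and $(\epsilon,\epsilon)$. The four tangency equations at $X$ are equivalent to the vanishing of
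\begin{gather*}
h_\beta(0,0),\qquad
\frac{h_\beta(\epsilon,0)-h_\beta(0,0)}{\epsilon},\qquad
\frac{h_\beta(0,\epsilon)-h_\beta(0,0)}{\epsilon},\\
\frac{h_\beta(\epsilon,\epsilon)-h_\beta(\epsilon,0)-h_\beta(0,\epsilon)+h_\beta(0,0)}{\epsilon^2}.
\end{gather*}
As $\epsilon\to0$ these functionals of $\beta$ tend to the values of $h_\beta$, $\partial_sh_\beta$, $\partial_th_\beta$ and $\partial_s\partial_th_\beta$ at the origin. The limiting system has nullity at least $\delta(G)$. Each of its solutions gives a flex of $G/X$ in which the contracted vertex has velocity $\beta(0)$, and by \eqref{e:jet} this map is injective.
\end{proof}

\subsection{Attaching $K_5\backslash e$}

\begin{lem}\label{l:K5e}
Let $\M$ have type $0$. Let $G$ be formed from the disjoint union of a simple graph $H$ and a copy of $K_5\backslash e$, with missing edge $ab$, by adding edges $aa'$ and $bb'$, where $a',b'\in V(H)$ may be equal. Suppose that adding a loop to $H$ at $b'$ gives an independent $(2,0)$-tight graph. Then $\delta(G)=0$.
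\end{lem}

\begin{proof}
By hypothesis $H$ has a placement whose flex space is spanned by one flex $w$, with $w_{b'}\neq0$. Put $p_a=p_{a'}$ and choose a nonzero tangent vector $t$ there with $t\cdot w_{a'}=0$. The elements $\beta\in\E$ with $\beta(p_a)$ orthogonal to $N(p_a)$ and to $t$ form a $4$-dimensional space $\E'$. By Lemma \ref{l:eval} we can place the other four vertices of $K_5\backslash e$ so that no nonzero member of $\E'$ is tangent at all four. We can also arrange that both copies of $K_4$ are affinely independent and that $(p_b-p_{b'})\cdot w_{b'}\neq0$.

Let $u$ be a flex with $t\cdot(u_a-u_{a'})=0$. It equals a multiple $\lambda w$ on $H$ and agrees with some $\beta\in\E$ on $K_5\backslash e$. Then $t\cdot\beta(p_a)=0$, so $\beta\in\E'$ and hence $\beta=0$. The bar equation for $bb'$ now gives $\lambda=0$. Lemma \ref{l:limit} completes the proof.
\end{proof}

\section{Three base graphs}\label{s:base}

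In this section $\M$ has type $0$.

\begin{lem}\label{l:oct}
$\delta(K_{2,2,2})=0$.
\end{lem}

\begin{proof}
Let $ab$ be an edge and let $c,c'$ be the common neighbours of $a$ and $b$. Then $K_{2,2,2}/ab=K_5\backslash e$. Place this graph in general position, with $p_a=p_b$, and choose a tangent vector $t$ at $p_a$ outside the span of $p_c-p_a$ and $p_{c'}-p_a$. Consider velocities, not necessarily tangent, that satisfy the bar equations and $t\cdot(u_a-u_b)=0$. They have $u_a=u_b$, and so form the $6$-dimensional space of restrictions of elements of $\E$.

Moving $a$ as in the proof of Lemma \ref{l:limit}, we see that the twelve bar equations are independent for some placement on $\M$, and hence for almost all. For such placements every flex is the restriction of an element of $\E$ tangent at six points. Now apply Lemma \ref{l:eval}.
\end{proof}

\begin{lem}\label{l:prism}
$\delta(K_4\square K_2)=0$.
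\end{lem}

\begin{proof}
Take points $q_1,\dots,q_6$ in general position such that no nonzero element of $\E$ is tangent at all six. Place the two copies of $K_4$ at
\[
(q_1,q_2,q_3,q_4)\quad\text{and}\quad(q_5,q_1,q_2,q_6),
\]
with the matching joining corresponding entries. A flex agrees with some $\beta\in\E$ on the first copy and some $\beta'\in\E$ on the second. Put $\gamma=\beta-\beta'$. The equations of the matching are
\[
(q_i-q_j)\cdot\gamma(q_i)=(q_i-q_j)\cdot\gamma(q_j)=0
\]
for $(i,j)=(1,5),(2,1),(3,2),(4,6)$. Both $\gamma(q_1)$ and $\gamma(q_2)$ are tangent vectors, so the first three pairs force $\gamma(q_1)=\gamma(q_2)=0$. Thus $\gamma(z)=\lambda(q_2-q_1)\times(z-q_1)$ for some $\lambda$. Since $q_1,q_2,q_4,q_6$ are affinely independent, the last pair gives $\lambda=0$. So $\beta=\beta'$ is tangent at all six points, and is therefore zero.
\end{proof}

The next proof uses the connection between complete bipartite frameworks and quadrics, which is due to Bolker and Roth \cite{BR} and Whiteley \cite{Wbip}. Some care is needed because $\M$ may itself be a quadric.

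\begin{lem}\label{l:K44}
$\delta(K_{4,4})=0$.
\end{lem}

\begin{proof}
We shall place the two parts at $p_1,\dots,p_4$ and $q_1,\dots,q_4$, with $q_1=p_1$ and $q_2=p_2$. Take $p_1,p_2$ in general position, and nonzero tangent vectors $t_1,t_2$ at these points with $[N(p_1),\,t_1,\,p_2-p_1]\neq0$. Let $\Q$ be the space of polynomials $Q$ of degree at most two such that
\[
Q(p_j)=0,\qquad N(p_j)\cdot\nabla Q(p_j)=t_j\cdot\nabla Q(p_j)=0\qquad(j=1,2).
\]
For $Q\in\Q$ write $\nabla Q(p_j)=\alpha_j\,N(p_j)\times t_j$. The identity
\[
(\nabla Q(p_1)+\nabla Q(p_2))\cdot(p_2-p_1)=2(Q(p_2)-Q(p_1))=0
\]
shows that $\alpha_2$ determines $\alpha_1$. If $\alpha_1=\alpha_2=0$, then $Q(z)$ is a quadratic form in $z-p_1$ with $p_2-p_1$ in its kernel. These forms make up a $3$-dimensional space, so $\dim\Q\leq4$.

Suppose that $Q\in\Q$ vanishes on $\M$. Its gradient is then normal to $\M$, so $\alpha_1=\alpha_2=0$. The zero set of a nonzero quadratic form of rank at most two lies in a union of two planes, and hence $Q=0$. We may thus regard $\Q$ as a space of functions on $\M$.

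By Lemma \ref{l:eval}, for almost all $p_1,p_2$ we can choose $p_3,p_4,q_3,q_4$ so that no nonzero $Q\in\Q$ vanishes at these four points, no nonzero element of $\E$ is tangent at all six points, and $p_1,\dots,p_4$ are affinely independent.

Consider a flex with velocities $u_i$ at $p_i$ and $w_j$ at $q_j$, such that $t_j\cdot(u_j-w_j)=0$ for $j=1,2$. Let $U(z)=Lz+\tau$ be the affine vector field with $U(p_i)=u_i$ for all $i$. Let $Q$ be the polynomial with quadratic part $z\cdot Lz$ that vanishes at $p_1,\dots,p_4$. Expanding $Q(p_i)=0$ about $q_j$ gives
\[
(q_j-p_i)\cdot L(q_j-p_i)=(q_j-p_i)\cdot\nabla Q(q_j)-Q(q_j).
\]
Hence, for all $i$ and $j$,
\[
0=(q_j-p_i)\cdot(w_j-u_i)=(q_j-p_i)\cdot\bigl(w_j-U(q_j)+\nabla Q(q_j)\bigr)-Q(q_j).
\]
For fixed $j$ the right side is an affine function of $p_i$ that vanishes at four affinely independent points. Therefore
\[
Q(q_j)=0\quad\text{and}\quad w_j=U(q_j)-\nabla Q(q_j)\qquad(j=1,\dots,4).
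\]
For $j=1,2$ this says that $\nabla Q(p_j)=u_j-w_j$, which is orthogonal to $N(p_j)$ and to $t_j$. So $Q\in\Q$, and since $Q$ vanishes at $p_3,p_4,q_3,q_4$ we have $Q=0$. Thus $L$ is skew-symmetric, $U\in\E$, and $w_j=U(q_j)$ for all $j$. As $U$ is tangent at all six points, the flex is zero. Lemma \ref{l:limit} now applies.
\end{proof}

\section{Triangle-free graphs}\label{s:trianglefree}

The following lemma converts a proportionality between two determinants into a linear condition on the velocities of three joints.

\begin{lem}\label{l:transfer}
Let $B$ and $C=\{x,y,z\}$ be triples of vertices of a simple graph $J$. Suppose that $xy$ and $xz$ are not edges of $J$ and that $J+xy+xz$ is independent. Suppose also that, for almost all $(p,q)\in\M^{V(J)}\times\M$, the restrictions of $\Delta_C(q)$ and $\Delta_B(q)$ to $\F(J,p)$ are linearly dependent. Then $\Delta_B(p_x)$ vanishes on $\F(J,p)$ for almost all $p$.
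\end{lem}

\begin{proof}
Regard all functionals as elements of the dual of $\F(J,p)$. For almost all $p$, the points are in general position, $e_{xy}$ and $e_{xz}$ are linearly independent, and $\Delta_C(q)\wedge\Delta_B(q)=0$ for almost all $q$. By continuity the last identity holds for all $q$. Differentiate it at $q=p_x$. By Lemma \ref{l:det}(2),
\[
e_{xy}\wedge\Delta_B(p_x)=e_{xz}\wedge\Delta_B(p_x)=0,
\]
and so $\Delta_B(p_x)=0$.
\end{proof}

\begin{lem}\label{l:key}
Let $\M$ have type $0$ and let $G$ be a connected triangle-free simple $4$-regular graph. Suppose that every member of $\cS$ with fewer vertices than $G$ is independent. Then $\delta(G)=0$.
\end{lem}

\begin{proof}
Suppose that $\delta(G)\geq1$. By Lemma \ref{l:K44}, $G\neq K_{4,4}$. Let $a,b,A,B,H$ be as in Lemma \ref{l:trianglefree}. The graph $H$ is independent and has $2|V(H)|-3$ edges, so $\delta(H)=3$. By Lemma \ref{l:trianglefree}(1), $\delta(G/ab)=0$.

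\smallskip
\emph{Step 1. For almost all $(p,q)\in\M^{V(H)}\times\M$, the functionals $\Delta_A(q)$ and $\Delta_B(q)$ are dependent on $\F(H,p)$.}

We may assume that $(p,q)$ is in general position and is regular for $G/ab$, and that $p$ is regular for $H$. Extend $p$ to a placement $\tilde p$ of $G$ by putting both $a$ and $b$ at $q$. By Lemma \ref{l:det}(1), restriction embeds $\F(G,\tilde p)$ in the common kernel of $\Delta_A(q)$ and $\Delta_B(q)$ on the $3$-dimensional space $\F(H,p)$.

If the two functionals are independent, then $\F(G,\tilde p)$ is spanned by a single nonzero flex $u$. Lemma \ref{l:limit} gives $t\cdot(u_a-u_b)=0$ for every tangent vector $t$ at $q$. Thus $u_a=u_b$, and $u$ yields a nonzero flex of $G/ab$ at a regular placement. This is a contradiction.

\smallskip
\emph{Step 2. There are four vertices $v\in V(H)\setminus B$ such that, for almost all $p$,}
\begin{equation}\label{e:vanish}
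\Delta_B(p_v)u=0\quad\text{for all }u\in\F(H,p).
\end{equation}

By Step 1 and Lemma \ref{l:trianglefree}(3) with $c=a$, we may apply Lemma \ref{l:transfer} with $J=H$, with $C=A$, and with any vertex of $A$ as the distinguished vertex. So \eqref{e:vanish} holds for the three vertices of $A$.

By Lemma \ref{l:trianglefree}(4), some $x\in A$ has a neighbour $x'$ in $H$ outside $A\cup B$. Let $J=H-x$ and let $C$ be the triple of neighbours of $x$ in $H$. Write placements of $H$ as $(p',q)$, where $q$ is the position of $x$. For almost all $(p',q)$, any $u\in\F(J,p')$ with $\Delta_C(q)u=0$ extends to a flex of $H$, by Lemma \ref{l:det}(1). It therefore satisfies $\Delta_B(q)u=0$, by \eqref{e:vanish} for $v=x$. Hence $\Delta_C(q)$ and $\Delta_B(q)$ are dependent on $\F(J,p')$.

By Lemma \ref{l:trianglefree}(3) with $c=x$, Lemma \ref{l:transfer} applies again, now with distinguished vertex $x'\in C$. So $\Delta_B(p_{x'})$ vanishes on $\F(J,p')$ for almost all $p'$. Flexes of $H$ restrict to flexes of $J$, and thus \eqref{e:vanish} holds for $v=x'$.

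\smallskip
\emph{Step 3. The contradiction.}

Fix the points of $B$ in general position. By Lemma \ref{l:det}(3), the map $u\mapsto\Delta_B(\cdot)u$ identifies the tangent velocities at $B$ with a $6$-dimensional space of analytic functions on $\M$. This space depends only on the points of $B$. By Lemma \ref{l:eval}, for almost all positions of the four vertices from Step 2, the equations \eqref{e:vanish} confine the velocities at $B$ to a $2$-dimensional space.

Since $\dim\F(H,p)\geq3$, almost every placement of $H$ has a nonzero flex that vanishes on $B$. This flex satisfies any loop equations at $B$. But by Lemma \ref{l:trianglefree}(2) and our hypothesis, the graph $H$ with a loop at each vertex of $B$ has $\delta=0$. This contradiction completes the proof.
\end{proof}

\section{Minimal rigidity on surfaces of every type}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:loops}]
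Planes and spheres have type $3$, so the preceding sections apply to $\M$.

Each subgraph $(V',E')$ of an independent graph is independent, and so has $2|V'|-|E'|\geq0$. Given five points of $\M$, some nonzero element of $\E$ is tangent at all five. Hence $\delta(K_5)\geq1$ and $K_5$ is not independent. This proves necessity.

For sufficiency let $G\in\cS$ and use induction on $|V|$, starting with the empty graph. We may assume that $G$ is connected. For a vertex incident with $d$ non-loop edges and $l$ loops consider the number $d+2l$, whose average over $V$ is at most $4$. Either $G$ is simple and $4$-regular, or some vertex has $d+l\leq2$ or $(d,l)\in\{(3,0),(2,1)\}$. If there is such a vertex, then $G$ is independent by induction and Lemmas \ref{l:addloop} and \ref{l:low}.

So let $G$ be simple and $4$-regular. We show that $\delta(G)=0$ in each case of Lemma \ref{l:structure}. In cases (1) and (2) the contracted graph has $\delta=0$ by induction, and we apply Lemma \ref{l:split} or Lemma \ref{l:K4}. In case (3), $4$-regularity shows that $G$ has the form described in Lemma \ref{l:K5e}, with $|E(H)|=2|V(H)|-1$. By \eqref{e:proper}, adding a loop to $H$ gives a $(2,0)$-tight member of $\cS$. This is independent by induction, so Lemma \ref{l:K5e} applies. Case (4) is covered by Lemmas \ref{l:oct} and \ref{l:prism}, and case (5) by Lemma \ref{l:key}.
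\end{proof}

For types $1$ and $2$ we use the constructions of Nixon, Owen and Power, which involve three further moves. A \emph{vertex-to-$K_4$ move} replaces a vertex by a copy of $K_4$ and distributes its edges among the four new vertices. A \emph{vertex-to-$4$-cycle move} replaces a vertex by two non-adjacent vertices, duplicating two of its edges and distributing the others. An \emph{edge joining move} connects two disjoint graphs by one edge.

\begin{thm}[{\cite[Theorems 1.2 and 3.1]{NOP2}}]\label{t:NOP}
Every simple $(2,2)$-tight graph can be built from $K_1$ by Henneberg $1$, Henneberg $2$, vertex-to-$K_4$ and vertex-to-$4$-cycle moves. Every simple $(2,1)$-tight graph can be built from copies of $K_5\backslash e$ by these moves and edge joining moves.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\M$ is part of a plane or a sphere, then $k=3$ and the assertion is Laman's theorem \cite{PG,Lam} or its spherical form \cite{NOP1}. Otherwise $k\leq2$, by \eqref{e:jet}. For $k=0$ the assertion follows at once from Theorem \ref{t:loops}.

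Let $k$ be $1$ or $2$. If $G$ is isostatic, then $2|V|-|E|=\delta(G)=k$. Each subgraph $G'=(V',E')$ with at least three vertices has $2|V'|-|E'|=\delta(G')\geq k$, and a single edge also satisfies the count. So $G$ is $(2,k)$-tight, and in particular $K_5$-free.

Conversely, we show that $\delta(G)\leq k$ for every simple $(2,k)$-tight graph $G$. For $k=2$ we start from $\delta(K_1)=2$. For $k=1$ the functions $g_\beta$ form a $5$-dimensional space, so Lemma \ref{l:eval} gives $\delta(K_5\backslash e)=1$. By Lemmas \ref{l:low}, \ref{l:split} and \ref{l:K4}, none of the first four moves in Theorem \ref{t:NOP} increases $\delta$.

Finally let $k=1$, and join graphs $G_1,G_2$ with $\delta(G_1)=\delta(G_2)=1$ by an edge $ab$, where $a\in V(G_1)$. Let $\beta\neq0$ be everywhere tangent. For almost all placements the flex space of the disjoint union has dimension two, and $(p_a-p_b)\cdot\beta(p_a)\neq0$. The flex equal to $\beta$ on $G_1$ and to zero on $G_2$ then violates the new bar equation. So the joined graph has $\delta=1$, and the result follows from Theorem \ref{t:NOP}.
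\end{proof}

\section{Extensions}

Theorem \ref{t:loops} shows that all surfaces of type $0$ have the same rigidity matroid. It also determines the number of degrees of freedom of an arbitrary graph.

\begin{cor}\label{c:rank}
Let $G=(V,E)$ be a simple graph and let $\M$ have type $0$. Then
\[
2|V|-\delta(G)=\min\,\bigl(2|X|+9r+m\bigr).
\]
The minimum is over $r\geq0$ and pairwise disjoint sets $X,Y_1,\dots,Y_r\subseteq V$ such that each $Y_j$ induces $K_5$, and $m$ is the number of edges that lie inside none of these sets.
\end{cor}

\begin{proof}
The left side is the number of edges in a maximal independent spanning subgraph $G_0$. By Theorem \ref{t:loops}, $G_0$ is a maximal spanning subgraph in $\cS$, and so the left side is at most the minimum.

Put $\phi(Z)=2|Z|-i(Z)$, counting edges in $G_0$, and let $X$ be the largest set with $\phi(X)=0$. Suppose that an edge of $G$ is neither in $G_0$ nor inside $X$. Adding it to $G_0$ preserves sparsity, so it must complete a copy of $K_5$, on a set $Y\not\subseteq X$ with $\phi(Y)=1$. Let $Y_1,\dots,Y_r$ be the distinct sets that arise in this way.

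Every nonempty proper subset $Z$ of $Y_j$ has $\phi(Z)\geq2$. If $Y_j$ met $X$, submodularity would give $\phi(X\cup Y_j)<0$. If $Y_j$ met another $Y_l$, it would give $\phi(Y_j\cup Y_l)=0$ and so $Y_j\subseteq X$. Hence the sets are pairwise disjoint, and $G_0$ has exactly $2|X|+9r+m$ edges.
\end{proof}

\begin{cor}
On a surface of type $0$, every simple graph of minimum degree at least $5$ is rigid. So is every $2$-edge-connected simple graph of minimum degree at least $4$, other than $K_5$.
\end{cor}

\begin{proof}
Take sets as in Corollary \ref{c:rank}. At least two edges leave each $Y_j$, and each vertex outside the sets has degree at least four. Thus $2m\geq2r+4(|V|-|X|-5r)$, which gives $2|X|+9r+m\geq2|V|$.
\end{proof}

Two copies of $K_5$ joined by one edge show that connectedness alone is not enough in the second statement.

Two problems lie beyond the methods used here. The first concerns joints on different surfaces, such as the components of a reducible surface, where coincident placements are no longer available. The second is global rigidity on surfaces of type $0$. For the ellipsoid, Jackson, McCourt and Nixon \cite{JMN} obtained necessary conditions involving redundant rigidity. Corollary \ref{c:rank} makes redundant rigidity a purely combinatorial property, and it is natural to ask whether their conditions are also sufficient.

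\end{document}
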